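\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\title[Convolution of periodic multiplicative functions]{A short proof of the $\Omega$-bound for the convolution of periodic multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aymone, Maiti, Ramar\'e and Srivastav proved that $\sum_{n\le x}(f_1\ast f_2)(n)=\Omega(x^{1/4})$ for $f_1$ and $f_2$ in a class of periodic multiplicative functions with bounded partial sums. We give a short proof based on Plancherel's identity and the Cauchy--Schwarz inequality. It uses neither Vorono\"i's formula, nor a functional equation, nor quadratic forms. The point is that the same bound holds for $h\ast h$ whenever $h$ has bounded partial sums and $\sum_{n\le x}|h(n)|^2\gg x$. A separate short argument recovers the mean square asymptotic of the same authors.
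\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result and background}
Tao's solution of the Erd\H{o}s discrepancy problem \cite{Tao} shows that a completely multiplicative function with values $\pm1$ has unbounded partial sums. Multiplicativity alone is not enough, as $(-1)^{n+1}$ shows, and Klurman \cite{Klurman} proved that all the exceptions are periodic. Turning to complex values, Aymone \cite{Aymone} studied the multiplicative functions $f:\NN\to\CC$ that satisfy, for some positive integer $M$:
\begin{enumerate}[i.]
\item $\sum_{k\ge0}f(q^k)q^{-k}=0$ for at least one prime $q\mid M$;
\item $f(p^k)=f(p^a)$ whenever $p^a\|M$ and $k\ge a$;
\item $f(p^k)=1$ whenever $p\nmid M$ and $k\geq 1$.
\end{enumerate}
Such functions have period $M$ and bounded partial sums.

For two of these functions, Aymone expressed the partial sums of $f_1\ast f_2$ as a finite linear combination of dilates $\Delta(x/a)$ of the error term in the divisor problem,
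\[
\Delta(x)=\sum_{n\le x}\tau(n)-x\log x-(2\gamma-1)x .
\]
He conjectured that these sums are $\Omega(x^{1/4})$, as $\Delta$ itself is, and proved this in some cases where one dilate dominates the others. A related combination, $\Delta(x)-2\Delta(x/2)+2\Delta(x/4)$, had been studied by K\"uhleitner \cite{Kuhleitner}. The conjecture was settled by Aymone, Maiti, Ramar\'e and Srivastav \cite[Theorem 1.1]{AMRS}, and our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
If the multiplicative functions $f_1$ and $f_2$ satisfy i--iii, with periods $M_1$ and $M_2$, then
\[
\sum_{n\le x}(f_1\ast f_2)(n)=\Omega(x^{1/4}).
\]
\end{theorem}

The proof in \cite{AMRS} computes the correlations of the dilates of $\Delta$ from Vorono\"i's formula. It then shows that the correlation matrix is positive definite, through a factorization over the primes, an explicit change of basis and Selberg's diagonalization. We replace all of this by the following statement, which assumes neither multiplicativity nor periodicity.

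\begin{proposition}\label{square}
Let $h:\NN\to\CC$ have bounded partial sums, and assume that $\sum_{n\le x}|h(n)|^2\gg x$ for $x\ge1$. Then
\[
\sum_{n\le x}(h\ast h)(n)=\Omega(x^{1/4}).
\]
\end{proposition}

\subsection{The proof in the large}
We have $f_1\ast f_2=g\ast1\ast1$ with $g$ finitely supported. Convolving once more with $g$ preserves a bound $o(x^{1/4})$ for the partial sums, and it produces the square $h\ast h$, where $h=g\ast1$. This reduces the theorem to the proposition.

Let $H$ be the Dirichlet series of $h$. The advantage of a square is that an integral of $|H|^2$ can be read in two ways. As a mean square of $H$, it is large, because the partial sums of $h$ have many jumps. As a mean of $|H^2|$, it is small if the partial sums of $h\ast h$ are small. The two estimates are incompatible when these sums are $o(x^{1/4})$.

This double reading is the idea of Erd\H{o}s and Fuchs \cite{EF} for additive convolutions. A multiplicative analogue of their theorem is due to Richert \cite{Richert}; we have not been able to compare Proposition~\ref{square} with the text of that paper. The use of Plancherel's identity to bound error terms from below is classical. See \cite[Chapter XII]{Titchmarsh}, where it is combined with the functional equation of $\zeta$, and the related method of Balasubramanian, Ramachandra and Subbarao \cite{BRS}. The short sums in Lemma~\ref{lower} are those of Gallagher's lemma \cite{Gallagher}, and the integration over their length is the usual way of expressing a fractional Sobolev norm by differences.

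\subsection{Complementary study}
The authors of \cite{AMRS} also determine the mean square of the partial sums. For completeness we reprove this in Section~\ref{meansq}, which plays no part in the proof of Theorem~\ref{main}.

\begin{theorem}\label{mean}
Let $f_1,f_2$ be as in Theorem~\ref{main}, and put $g=f_1\ast f_2\ast\mu\ast\mu$. As $X\to\infty$, the quantity $X^{-3/2}\int_1^X|\sum_{n\le x}(f_1\ast f_2)(n)|^2dx$ tends to the positive limit
\[
\frac{\zeta(3/2)^4}{6\pi^2\zeta(3)}\sum_{a,b\mid M_1M_2}g(a)\overline{g(b)}\,\frac{\gcd(a,b)^{3/2}}{ab}
\prod_{p^k\|ab/\gcd(a,b)^2}\frac{k+1-(k-1)p^{-3/2}}{1+p^{-3/2}} .
\]
\end{theorem}

This is \cite[Theorem 1.3]{AMRS}, with the factor $1/(6\pi^2)$ that appears in the proof there but not in the statement. For the exact constant we do use Vorono\"i's formula. We collect equal frequencies before squaring, so that the limit appears as a sum of squares and no matrix is needed.

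\section{Notation}

\subsection{Asymptotic notation}
The symbols $O$, $o$, $\ll$ and $\gg$ have their usual meaning, and $A(x)=\Omega(x^{1/4})$ is the negation of $A(x)=o(x^{1/4})$ as $x\to\infty$. Implied constants may depend on $f_1$, $f_2$ and $h$, but never on $\epsilon$ or $\delta$.

\subsection{Number-theoretic notation}
We write $\ast$ for Dirichlet convolution, $1$ for the constant function, $\mu$ for the M\"obius function and $\tau=1\ast1$. The letter $p$ denotes a prime, and $s=\sigma+it$. For an arithmetic function $u$ and $x>0$ we put $S_u(x)=\sum_{n\le x}u(n)$. From now on,
\[
M=M_1M_2,\qquad g=f_1\ast f_2\ast\mu\ast\mu,\qquad G(s)=\sum_{n\geq1} g(n)n^{-s}.
\]

\section{Multiplicative auxiliaries}

Conditions i--iii enter only through the next lemma, which is contained in \cite{Aymone}. We include its proof.

\begin{lemma}\label{g}
The function $g$ is supported on the divisors of $M$. Moreover, $g(1)=1$ and $G(1)=G'(1)=0$.
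\end{lemma}

\begin{proof}
The function $g_j=f_j\ast\mu$ is multiplicative, and $g_j(p^k)=f_j(p^k)-f_j(p^{k-1})$ for $k\geq1$. By ii and iii, this vanishes unless $p^k\mid M_j$. Hence $g_j$ is supported on the divisors of $M_j$. By i, its Dirichlet polynomial $G_j$ satisfies
\[
G_j(1)=\prod_{p\mid M_j}\biggl(\Bigl(1-\frac1p\Bigr)\sum_{k\ge0}\frac{f_j(p^k)}{p^k}\biggr)=0 .
\]
The lemma follows, since $g=g_1\ast g_2$ and $G=G_1G_2$.
\end{proof}

\section{Convolution squares}

Let $A$ be a measurable function on $[1,\infty)$ with $A(x)\ll x^\theta$. For $\sigma>\theta$, Plancherel's identity in the variable $\log x$ reads
\begin{equation}\label{plancherel}
\int_\RR\biggl|\int_1^\infty\frac{A(x)}{x^{s+1}}\,dx\biggr|^2dt=2\pi\int_1^\infty\frac{|A(x)|^2}{x^{2\sigma+1}}\,dx .
\end{equation}
In this section $h$ is as in Proposition~\ref{square}. By partial summation, the series
\[
H(s)=\sum_{n\ge1}\frac{h(n)}{n^s}=s\int_1^\infty\frac{S_h(x)}{x^{s+1}}\,dx
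\]
converges and is holomorphic for $\sigma>0$.

\begin{lemma}\label{lower}
For $0<\epsilon\le1/4$ and $\sigma=1/4+\epsilon$, we have
\[
\int_\RR\frac{|H(s)|^2}{|s|^{3/2+\epsilon}}\,dt\gg\frac1\epsilon .
\]
\end{lemma}

\begin{proof}
For $0<\delta\le1/2$, let
\[
A(x)=S_h(x)-S_h(e^{-\delta}x)=\sum_{n:\ n\le x<e^\delta n}h(n).
\]
For every $n\le1/(2\delta)$ we have $e^\delta n\le(1+2\delta)n\le n+1\le1/\delta$. For these $n$, the interval $[n,e^\delta n)$ therefore meets no other interval $[m,e^\delta m)$, and on it $A(x)=h(n)$ and $x\le1/\delta$. Its measure for $dx/x$ is $\delta$, so
\[
\int_1^\infty\frac{|A(x)|^2}{x^{2\sigma+1}}\,dx\ge\delta^{1+2\sigma}\sum_{n\le1/(2\delta)}|h(n)|^2\gg\delta^{2\sigma}.
\]
Next, $A$ is bounded and $\int_1^\infty A(x)x^{-s-1}dx=(1-e^{-\delta s})H(s)/s$. Since $|1-e^{-\delta s}|\le\min(2,\delta|s|)$, identity \eqref{plancherel} gives
\[
\int_\RR\frac{|H(s)|^2}{|s|^2}\min(2,\delta|s|)^2\,dt\gg\delta^{1/2+2\epsilon}.
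\]
Multiply by $\delta^{-3/2+\epsilon}$ and integrate over $0<\delta\le1/2$. The right-hand side becomes $2^{-3\epsilon}/(3\epsilon)\gg1/\epsilon$. On the left the integrand is non-negative, so we may integrate in $\delta$ first, and
\[
\int_0^\infty\frac{\min(2,\delta|s|)^2}{\delta^{3/2-\epsilon}}\,d\delta
=|s|^{1/2-\epsilon}\int_0^\infty\frac{\min(2,v)^2}{v^{3/2-\epsilon}}\,dv\ll|s|^{1/2-\epsilon}
\]
uniformly for $0<\epsilon\le1/4$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{square}]
Suppose that $S_{h\ast h}(x)=o(x^{1/4})$. As $h$ is bounded, the identity
\[
\frac{H(s)^2}{s}=\int_1^\infty\frac{S_{h\ast h}(x)}{x^{s+1}}\,dx
\]
holds for $\sigma>1$. It extends to $\sigma>1/4$, where both sides are holomorphic. Take $\sigma=1/4+\epsilon$ and let $\epsilon\to0^+$. By \eqref{plancherel},
\[
\int_\RR\frac{|H(s)|^4}{|s|^2}\,dt=2\pi\int_1^\infty\biggl|\frac{S_{h\ast h}(x)}{x^{1/4}}\biggr|^2\frac{dx}{x^{1+2\epsilon}}=o(1/\epsilon).
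\]
We also have $\int_\RR|s|^{-1-2\epsilon}dt\ll1/\epsilon$. By the Cauchy--Schwarz inequality,
\[
\int_\RR\frac{|H(s)|^2}{|s|^{3/2+\epsilon}}\,dt
\le\biggl(\int_\RR\frac{|H(s)|^4}{|s|^2}\,dt\biggr)^{1/2}\biggl(\int_\RR\frac{dt}{|s|^{1+2\epsilon}}\biggr)^{1/2}=o(1/\epsilon),
\]
which contradicts Lemma~\ref{lower}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h=g\ast1$. By Lemma~\ref{g},
\[
S_h(x)=\sum_{a\mid M}g(a)\lfloor x/a\rfloor=xG(1)+O(1)=O(1),
\]
and $h(n)=g(1)=1$ whenever $n\equiv1\pmod M$. Thus $h$ satisfies the hypotheses of Proposition~\ref{square}. Since $f_1\ast f_2=g\ast1\ast1$, we have $h\ast h=g\ast(f_1\ast f_2)$, and so
\[
S_{h\ast h}(x)=\sum_{a\mid M}g(a)\,S_{f_1\ast f_2}(x/a).
\]
The left-hand side is not $o(x^{1/4})$, hence neither is $S_{f_1\ast f_2}(x)$.
\end{proof}

\section{The mean square}\label{meansq}

We quote the truncated Vorono\"i formula \cite[Chapter 3]{Ivic}: for fixed $\eta>0$, and for $y\ge1$ and $1\le N\le y^2$,
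\begin{equation}\label{voronoi}
\Delta(y)=\frac{y^{1/4}}{\pi\sqrt2}\sum_{n\le N}\frac{\tau(n)}{n^{3/4}}\cos\Bigl(4\pi\sqrt{ny}-\frac\pi4\Bigr)+O\bigl(y^\eta+y^{1/2+\eta}N^{-1/2}\bigr).
\end{equation}
We fix $\eta=1/8$. The termwise integration below is the standard one for the mean square of $\Delta$, and the final Euler product is evaluated as in \cite{AMRS}.

\begin{proof}[Proof of Theorem~\ref{mean}]
Write $S=S_{f_1\ast f_2}$. From $f_1\ast f_2=g\ast\tau$ and $G(1)=G'(1)=0$ we get $S(x)=\sum_{a\mid M}g(a)\Delta(x/a)$. Let $X\geq M^2$ and $X\le x\le2X$. Apply \eqref{voronoi} with $y=x/a$ and $N=aX/M$, and collect the terms according to the integer $k=nM/a$. This gives $S(x)=U(x)+O(X^\eta)$, where
\[
U(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{k\le X}c_k\cos\Bigl(4\pi\sqrt{kx/M}-\frac\pi4\Bigr),
\qquad
c_k=\sum_{\substack{a\mid M,\ n\ge1\\ nM/a=k}}\frac{g(a)\tau(n)}{a^{1/4}n^{3/4}} .
\]
Since $c_k\ll k^{-3/4+\eta}$, the constant $C=\frac1{6\pi^2}\sum_{k\ge1}|c_k|^2$ is finite.

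\smallskip
\noindent\textit{Positivity.} If $a_0$ is the largest integer with $g(a_0)\ne0$, then $c_{M/a_0}=g(a_0)a_0^{-1/4}\ne0$. Hence $C>0$.

\smallskip
\noindent\textit{Convergence.} For real $\omega\ne0$, integration by parts gives $\int_X^{2X}x^{1/2}e^{i\omega\sqrt x}dx\ll X/|\omega|$. Expand $\int_X^{2X}|U(x)|^2dx$ and write each product of cosines as a sum. The terms of non-zero frequency contribute
\[
\ll X+X\sum_{\ell<k\le X}\frac{|c_kc_\ell|}{\sqrt k-\sqrt\ell}
\ll X+X^{1+2\eta}\sum_{\ell<k\le X}\frac1{\ell(k-\ell)}=o(X^{3/2}).
\]
The remaining terms contribute
\[
\frac1{4\pi^2}\sum_{k\le X}|c_k|^2\int_X^{2X}x^{1/2}dx=(C+o(1))\bigl((2X)^{3/2}-X^{3/2}\bigr).
\]
The norm of $S-U$ in $L^2[X,2X]$ is $o(X^{3/4})$, so the same asymptotic formula holds for $\int_X^{2X}|S(x)|^2dx$. Summing over dyadic intervals, we obtain $\int_1^X|S(x)|^2dx\sim CX^{3/2}$.

\smallskip
\noindent\textit{The value of $C$.} Given $a,b\mid M$, write $a=\lambda c$ and $b=\lambda d$ with $\lambda=\gcd(a,b)$. The solutions of $n/a=m/b$ are $(n,m)=(cr,dr)$ with $r\ge1$. Therefore
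\[
\sum_{k\ge1}|c_k|^2=\sum_{a,b\mid M}g(a)\overline{g(b)}\,\frac{\lambda^{3/2}}{ab}\sum_{r\ge1}\frac{\tau(cr)\tau(dr)}{r^{3/2}} .
\]
The inner sum is an Euler product. Let $z=p^{-3/2}$, and let $\nu\geq0$ be the exponent of $p$ in $cd$. As $c$ and $d$ are coprime, the factor at $p$ is
\[
\sum_{j\ge0}(j+1)(j+\nu+1)z^j=\frac{1+z}{(1-z)^3}\cdot\frac{\nu+1-(\nu-1)z}{1+z}.
\]
The product of the first fraction over all primes is $\zeta(3/2)^4/\zeta(3)$, and the second fraction equals $1$ when $\nu=0$. This gives the stated value.
\end{proof}

\end{document}
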